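\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gaps in the Size Hierarchies for Circuits and Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circuit size hierarchy theorem says that circuits with more gates compute more Boolean functions. Its quantitative form leads to a question studied by McColl and by Paterson and Wegener: \emph{How many consecutive integers below the maximum can fail to be the complexity of a function of $n$ variables?} In 1986, Paterson and Wegener proved that such a gap has length less than $n$. For circuits over the full binary basis, they also excluded gaps from the lower half of the range.

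We prove that, over every complete basis, all gaps in circuit size have length bounded by a constant independent of $n$. Over the full binary basis, two extra gates always compute a new function, until every function is computable. The same holds after adding arbitrary weighted gates to this basis, and in that generality we show that two cannot be replaced by one. For formulas, we prove that every integer up to $(\frac12-o(1))\,2^n/(n\log n)$ is the exact size of some function of $n$ variables, over both the De Morgan basis and the full binary basis.
\end{abstract}

\section{Introduction}\label{sec:intro}

The circuit complexity of a Boolean function is the least number of gates needed to compute it. Over the basis $B_2$ of all binary gates, the hardest function of $n$ variables has complexity $(1+o(1))2^n/n$, by the results of Shannon \cite{Shannon} and Lupanov \cite{Lupanov58}. Applying these bounds to functions of fewer variables gives the textbook hierarchy theorem: multiplying the number of gates by a constant makes new functions computable \cite{AB,Jukna}. This theorem is a standard tool in complexity theory, and its proof has recently been studied in bounded arithmetic \cite{CKKOT}.

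A constant factor is much more than one expects to need. The finer question is: \emph{How many additional gates suffice to compute a new function?} To state it precisely, write $C_\Omega(f)$ for the circuit complexity of $f$ over a basis $\Omega$, and $C_\Omega(n)$ for its maximum over the functions of $n$ variables.

\begin{definition}
A \emph{gap} is a non-empty set of consecutive integers in $[0,C_\Omega(n)]$, none of which equals $C_\Omega(f)$ for a function $f$ of $n$ variables. We write $\gamma_\Omega(n)$ for the largest cardinality of a gap, and put $\gamma_\Omega(n)=0$ if there is none.
\end{definition}

McColl \cite{McColl} studied such gaps for size and depth, and Wegener \cite{Wegener81} showed that the depth hierarchy has none. The closest work to ours is that of Paterson and Wegener \cite{PW}; see also \cite[Section 4.5]{Wegener87}. For the standard bases, they showed that gaps in circuit size and formula size have length less than $n$, and that a broad range of values contains no gap. For circuits over $B_2$, this range extends to $C_{B_2}(n-1)$, which is about half of the maximum. To our knowledge, their linear bound has not been improved in the remaining half.

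We replace the linear bound by a constant. Our bases may be infinite, and their gates may carry non-negative integer weights.

\begin{definition}
For a complete basis $\Omega$, let $c_\Omega$ be the largest of the complexities of the five functions
\[
\neg x,\qquad x\wedge y,\qquad x\vee y,\qquad x\oplus y,\qquad x\oplus(y\wedge z).
\]
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $\Omega$ be a complete basis and let $n\ge2$. For every integer $s$ with $0\le s<C_\Omega(n)$, there is a function $f$ of $n$ variables such that
\[
s<C_\Omega(f)\le s+c_\Omega .
\]
In particular, $\gamma_{B_2}(n)\le1$. If $\Omega=B_2$ and $s\ge n-2$, then $f$ can be chosen to depend on all $n$ variables.
\end{theorem}

For the basis of all gates of fan-in three, and for multiplicative complexity, we have $c_\Omega=1$. These two hierarchies therefore have no gaps at all.

The bound $\gamma_\Omega(n)\le1$ holds for every basis that contains $B_2$. For this class of bases it is optimal.

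\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and let $2\le s<\lfloor 2^n/n\rfloor$. There is a finite basis $\Omega$, consisting of $B_2$ and some gates of weight $s$, such that $C_\Omega(n)\ge s+2$ and no function of $n$ variables has complexity $s+1$. Hence $\gamma_\Omega(n)=1$.
\end{theorem}

Formulas need a different argument, since substituting for a variable costs something at each of its occurrences. Write $L(f)$ for the least number of variable leaves in a formula for $f$, and $L(n)$ for the maximum over the functions of $n$ variables. We show that each variable held in reserve halves the gaps.

\begin{theorem}\label{thm:formula}
Consider formulas over $B_2$, over $\{\wedge,\vee,\neg\}$, or over $\{\wedge,\vee\}$, with only monotone functions in the last case. Let $0\le d<n$. For every integer $s$ with $n\le s\le L(n-d)+d$, there is a function $f$ of $n$ variables, depending on all of them, such that
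\[
s-\frac{n-d-1}{2^d}\le L(f)\le s .
\]
\end{theorem}

The case $d=0$ is the linear bound of \cite{PW}, while $d=\lceil\log n\rceil$ forces $L(f)=s$. Over the two complete bases, $L(m)=(1+o(1))2^m/\log m$ \cite{RS,Lupanov60}. Thus formula size takes every value up to $(\frac12-o(1))2^n/(n\log n)$. We know of no earlier gap-free range for formulas that comes within a polynomial factor of the maximum.

Our results leave open whether isolated values can be missing for circuits over $B_2$ itself. We expect that they cannot.

\begin{conjecture}\label{conj}
For every $n$, $\gamma_{B_2}(n)=0$.
\end{conjecture}

\paragraph*{Organization:} Section~\ref{sec:connection} relates circuit size to reversible gates. Section~\ref{sec:lower} proves the lower bound, Theorem~\ref{thm:lower}. The upper bounds for circuits and for formulas are proved in Sections~\ref{sec:circuits} and~\ref{sec:formulas}. Section~\ref{sec:conclusion} lists the problems that remain.

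\section{Connection to Reversible Gates}\label{sec:connection}

To bound the gaps, we look for a sequence of functions that leads from an easy function to a hardest one, with a small increase in complexity at each step. In this section we show that reversible gates applied to the inputs provide such steps.

\subsection{Notation}

Logarithms are to base $2$. We identify $\{0,1\}^n$ with $\mathbb F_2^n$, and we sometimes write conjunctions as products. The set of all functions $\{0,1\}^n\to\{0,1\}$ is denoted by $B_n$. The number of satisfying assignments of $f\in B_n$ is denoted by $|f|$. A variable is \emph{essential} for $f$ if $f$ depends on it, and $f\in B_n$ is \emph{nondegenerate} if all $n$ variables are essential. A \emph{term} is a conjunction of literals.

\subsection{Problem Definition}

\begin{definition}
A \emph{basis} is a set of Boolean functions, called gates, each with a non-negative integer weight. The weight is $1$ unless stated otherwise. A circuit may use variables and the constants $0,1$ as inputs, and its \emph{size} is the total weight of its gates. A basis $\Omega$ is \emph{complete} if every Boolean function has a circuit over it. In that case $C_\Omega(f)$ is the least size of a circuit for $f$.
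\end{definition}

For example, multiplicative complexity is obtained by giving $\wedge$ weight $1$ and $\oplus$ weight $0$. Variables and constants have complexity $0$ over every basis. Fixing a variable to a constant never increases the complexity.

\subsection{Background}

The usual proof of the linear bound changes the truth table in one position at a time. Each change costs at most $n$ gates over $B_2$. A short account of this argument, credited to Trevisan, appears in \cite{JuknaComment}. Whether the cost of a single change can be bounded by a constant is asked in \cite{Krinkin}. We do not need an answer to that question, because our steps change many positions at once.

\begin{definition}
An \emph{elementary map} of $\{0,1\}^n$ replaces one coordinate $x_i$ by
\[
\neg x_i,\qquad x_i\oplus x_j,\qquad\text{or}\qquad x_i\oplus x_jx_k,
\]
where $i,j,k$ are distinct, and leaves the other coordinates unchanged.
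\end{definition}

These are the NOT, CNOT and Toffoli gates of reversible computation. Each is an involution. We use the following theorem of Shende, Prasad, Markov and Hayes \cite{SPMH}; see also the earlier work of Coppersmith and Grossman \cite{CG}. A short proof is given in Appendix~\ref{app:alt}.

\begin{theorem}[\cite{SPMH}]\label{thm:alt}
For $n\ge2$, every even permutation of $\{0,1\}^n$ is a composition of elementary maps.
\end{theorem}

\subsection{Connection between Reversible Gates and Circuit Size}

\begin{observation}\label{obs:step}
If $f\in B_n$ and $T$ is an elementary map, then $|f\circ T|=|f|$ and $C_\Omega(f\circ T)\le C_\Omega(f)+c_\Omega$.
\end{observation}

\begin{proof}
The first statement holds because $T$ is a bijection. For the second, compute the one changed coordinate by a circuit of size at most $c_\Omega$. Use it in place of the corresponding variable in an optimal circuit for $f$.
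\end{proof}

\begin{lemma}\label{lem:connect}
Let $n\ge2$ and let $g,h\in B_n$ satisfy $|g|=|h|$. There is a sequence $g=f_0,f_1,\dots,f_N=h$ such that $|f_i|=|h|$ and $C_\Omega(f_i)\le C_\Omega(f_{i-1})+c_\Omega$ for all $1\le i\le N$.
\end{lemma}

\begin{proof}
Since $|g|=|h|$, there is a permutation $\pi$ of $\{0,1\}^n$ with $g\circ\pi=h$. The function $h$ takes the same value at some two distinct points. Composing $\pi$ on the right with the transposition of these points preserves the identity $g\circ\pi=h$. We may therefore assume that $\pi$ is even.

By Theorem~\ref{thm:alt}, we can write $\pi=T_1\circ\dots\circ T_N$ with elementary maps $T_i$. Put $f_i=f_{i-1}\circ T_i$ and apply Observation~\ref{obs:step}.
\end{proof}

It remains to find an easy function with a prescribed number of satisfying assignments. We do this in Section~\ref{sec:circuits}.

\section{Proof of Lower Bound}\label{sec:lower}

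We construct a class of functions that is closed under the addition of one binary gate, and then add all its members to the basis. Throughout this section, $n$ and $s$ are as in Theorem~\ref{thm:lower}.

\begin{definition}
A function $f\in B_n$ is \emph{redundant} if there are an affine hyperplane $H\subset\mathbb F_2^n$ and a nonzero vector $u$ such that $H+u=H$ and $f(x)\oplus f(x+u)$ is constant on $H$.
\end{definition}

A function that is constant on a hyperplane is redundant. So is every affine function, and every function invariant under a nonzero translation.

Let $\mathcal C\subseteq B_n$ consist of the redundant functions together with all functions $(g\circ\alpha)\oplus\lambda$, where $C_{B_2}(g)\le s+1$, the map $\alpha$ is an affine bijection of $\mathbb F_2^n$, and $\lambda\in B_n$ is affine.

\begin{observation}\label{obs:affine}
If $f\in\mathcal C$, $\alpha$ is an affine bijection and $\lambda$ is affine, then $(f\circ\alpha)\oplus\lambda\in\mathcal C$.
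\end{observation}

\begin{proof}
For functions of the second kind this follows from the definition. Suppose that $f$ is redundant, with witnesses $H$ and $u$, and let $A$ be the linear part of $\alpha$. Then $\alpha^{-1}(H)$ and $A^{-1}u$ are witnesses for $f\circ\alpha$. Adding $\lambda$ changes the relevant difference by a constant.
\end{proof}

\begin{observation}\label{obs:input}
Let $g\in\mathcal C$, and let $b$ be the function computed by one binary gate applied to variables or constants. Suppose that every coordinate of $\varphi\colon\{0,1\}^n\to\{0,1\}^n$ is a constant, a variable, or $b$. Then $g\circ\varphi\in\mathcal C$.
\end{observation}

\begin{proof}
First let $\varphi$ be affine. If it is bijective, apply Observation~\ref{obs:affine}. Otherwise it is invariant under a nonzero translation, so $g\circ\varphi$ is redundant.

Now let $\varphi$ be non-affine. Then $b$ is a non-affine function of two distinct variables $x_i,x_j$, and it is a coordinate of $\varphi$. Hence some variable $x_k$ is not a coordinate of $\varphi$. There are two cases.
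\begin{itemize}
\item If $k\notin\{i,j\}$, then $g\circ\varphi$ does not depend on $x_k$.
\item Otherwise we may assume that $k=j$. Being non-affine, $b$ is constant on the hyperplane $x_i=a$ for some $a\in\{0,1\}$. On this hyperplane, $g\circ\varphi$ does not depend on $x_j$.
\end{itemize}
In both cases $g\circ\varphi$ is redundant.
\end{proof}

\begin{observation}\label{obs:output}
Let $h\in\mathcal C$ and $b\in B_2$, and let $w$ be a constant, a variable, or $h$ itself. Then $b(h,w)\in\mathcal C$.
\end{observation}

\begin{proof}
If $w$ is not a variable, or if $b$ is affine, then $b(h,w)$ equals $\lambda$ or $h\oplus\lambda$ for some affine $\lambda$. In the remaining case, $b(h,w)$ is constant on one of the hyperplanes $w=0$ and $w=1$.
\end{proof}

The next observation follows from Shannon's counting argument. The calculation is in Appendix~\ref{app:count}.

\begin{observation}\label{obs:count}
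For sufficiently large $n$, $\mathcal C\ne B_n$.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Omega$ consist of $B_2$ and one new gate of weight $s$ for each member of $\mathcal C$. Every $f\in\mathcal C$ then has $C_\Omega(f)\le s$.

Consider a circuit of size at most $s+1$ for a function $f\in B_n$, and discard the gates that do not lead to its output. We claim that $f\in\mathcal C$. If no new gate remains, then $C_{B_2}(f)\le s+1$, and the claim holds by definition. Otherwise, since $2s>s+1$, there is exactly one new gate and at most one binary gate. The function computed at the new gate lies in $\mathcal C$ by Observation~\ref{obs:input}. If the binary gate comes after it, Observation~\ref{obs:output} completes the proof of the claim.

Thus $C_\Omega(f)\le s+1$ implies $C_\Omega(f)\le s$. By Observation~\ref{obs:count}, some function lies outside $\mathcal C$, and its complexity is at least $s+2$. So $\{s+1\}$ is a gap. No gap is longer, by Theorem~\ref{thm:main} and the bound $c_\Omega\le2$.
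\end{proof}

\section{Proof of Upper Bound for Circuits}\label{sec:circuits}

\subsection{Technical Preliminaries}

We use the following discrete form of the intermediate value theorem.

\begin{observation}\label{obs:ivt}
If $a_0\le s<a_N$ and $a_i\le a_{i-1}+c$ for $1\le i\le N$, then $s<a_i\le s+c$ for some $i$.
\end{observation}

\begin{proof}
Take the least $i$ with $a_i>s$.
\end{proof}

Our easy functions are the \emph{chain formulas} that Chakraborty, Fried, Meel and Vardi \cite{CFMV} use to obtain exactly $k$ satisfying assignments.

\begin{observation}[\cite{CFMV}]\label{obs:chain}
Let $0<k<2^n$. There are $p\le n$ and functions $g_1,\dots,g_p\in B_n$ such that $g_1=x_1$, $|g_p|=k$, and
\[
g_j\in\{x_j\wedge g_{j-1},\ x_j\vee g_{j-1}\}\qquad(2\le j\le p).
\]
\end{observation}

\begin{proof}
Write $k/2^n=a/2^p$ with $a$ odd. We construct a chain that accepts exactly $a$ assignments to $x_1,\dots,x_p$, by induction on $p$. For $p=1$, take $x_1$. For $p\ge2$, the odd number $a$ differs from $2^{p-1}$. If $a<2^{p-1}$, take the conjunction of $x_p$ with a chain for $a$ on $p-1$ variables. Otherwise take the disjunction of $x_p$ with a chain for $a-2^{p-1}$.
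\end{proof}

\subsection{Simple Bound Using a Spare Variable}

We recall the gap-free range of Paterson and Wegener. We include a proof because the use of a spare variable returns in Section~\ref{sec:formulas}.

\begin{lemma}[\cite{PW}]\label{lem:PW}
Every integer in $[0,C_{B_2}(n-1)]$ equals $C_{B_2}(f)$ for some $f\in B_n$.
\end{lemma}

\begin{proof}
Write a hardest function of $x_1,\dots,x_{n-1}$ as a disjunction of terms, and put $y=x_n$. Starting from the constant $0$, add the terms one by one. To add $t=\ell_1\cdots\ell_q$ to the current function $f$, pass through
\[
f,\quad f\vee y,\quad f\vee y\ell_1,\quad\dots,\quad f\vee y\ell_1\cdots\ell_q,\quad f\vee t .
\]
The first step adds one gate at the output. Each middle step substitutes $y\ell_i$ for $y$, at the cost of one gate. The last step sets $y=1$. Now apply Observation~\ref{obs:ivt} with $c=1$.
\end{proof}

The spare variable uses up half of the truth table, so this argument stops at about half of the maximum. Elementary maps are bijections, and they avoid this loss.

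\subsection{Proof of Theorem~\ref{thm:main}}

Let $h\in B_n$ be a function with $C_\Omega(h)=C_\Omega(n)>s$. It is not constant, so Observation~\ref{obs:chain} applies with $k=|h|$. Follow the resulting chain $g_1,\dots,g_p$ by the sequence from $g_p$ to $h$ given by Lemma~\ref{lem:connect}. The combined sequence starts at complexity $0$ and ends above $s$. Each step increases the complexity by at most $c_\Omega$. Observation~\ref{obs:ivt} gives the required function.

Now let $\Omega=B_2$, for which $c_\Omega=2$, and let $s\ge n-2$. If $s\ge C_{B_2}(n-1)$, then every function of complexity greater than $s$ is nondegenerate, and we are done. Otherwise, let $h'$ be a hardest function of $x_1,\dots,x_{n-1}$, and replace $h$ by
\[
h=h'\oplus x_1x_2\cdots x_n .
\]
Setting $x_n=0$ shows that $C_{B_2}(h)\ge C_{B_2}(n-1)>s$.

A degenerate function in $B_n$ has an even number of satisfying assignments. In particular this holds for $h'$, so $|h|$ is odd. Consequently, every function in the sequence from $g_p$ to $h$ is nondegenerate. This sequence starts at complexity at most $n-1\le s+1$. Its first member of complexity greater than $s$ therefore has complexity at most $s+2$. \qed

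\begin{corollary}
For every $n\ge2$, the following hold.
\begin{enumerate}
\item Circuit size over $B_3$ and multiplicative complexity have no gaps.
\item Over $B_2$, every gap is a single integer greater than $C_{B_2}(n-1)$. At least a $\frac34-o(1)$ fraction of the integers in $[0,C_{B_2}(n)]$ are attained.
\item Over $\{\wedge,\vee,\neg\}$, gaps have length at most $4$, and at most $3$ if negations are free.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two models, $c_\Omega=1$. The second statement combines Theorem~\ref{thm:main}, Lemma~\ref{lem:PW} and $C_{B_2}(n-1)=(\frac12+o(1))C_{B_2}(n)$. For the third, the identity $x\oplus w=(x\vee w)\wedge\neg(x\wedge w)$ with $w=yz$ gives $c_\Omega\le5$, and $c_\Omega\le4$ when negations are free.
\end{proof}

\begin{remark}
The first assertion of Theorem~\ref{thm:main} also holds for approximate computation. Define the complexity of $f$ as the least size of a circuit that disagrees with $f$ on at most $\varepsilon2^n$ inputs. Composing with an elementary map preserves the number of errors. Taking a conjunction or disjunction with a variable does not increase it. The same sequence of functions therefore works.
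\end{remark}

\section{Proof of Upper Bound for Formulas}\label{sec:formulas}

In Lemma~\ref{lem:PW}, substituting $y\ell$ for $y$ costs one gate. In a formula it costs one leaf for each occurrence of $y$. However, if $y$ occurs often, then erasing it saves many leaves. We show that these two effects together halve the distance to the target size.

\subsection{Technical Preliminaries}

Fix one of the bases in Theorem~\ref{thm:formula}. In the monotone case, all functions are monotone and all literals are positive. We allow constant leaves and do not count them. This gives the usual leaf size, since constants can be eliminated from a formula for a non-constant function. We identify a function with its extensions by inessential variables.

It is convenient to leave the first occurrence of each variable uncounted.

\begin{definition}
The \emph{excess} of a formula is its number of variable leaves minus the number of distinct variables in it. We write $E(f)$ for the least excess of a formula for $f$.
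\end{definition}

Replacing all occurrences of a variable by a constant increases neither size nor excess. In particular, a restriction of $f$ has excess at most $E(f)$.

\begin{observation}\label{obs:excess}
If $f$ has exactly $v$ essential variables, then $E(f)=L(f)-v$.
\end{observation}

\begin{proof}
Inessential variables can be replaced by constants. Both minima are therefore attained among formulas whose variables are exactly the essential ones. For these formulas, size and excess differ by $v$.
\end{proof}

\subsection{Fundamental Operations: Extending, Narrowing and Erasing}

\begin{lemma}[Extending lemma]\label{lem:extend}
If $t$ is a term with $q$ literals, then $E(f\vee t)\le E(f)+q$. If the variable $y$ is inessential for $f$, then $E(f\vee y)=E(f)$.
\end{lemma}

\begin{proof}
Appending $t$ adds $q$ leaves and removes no variable. For the second statement, take a formula of least excess for $f$ that does not contain $y$. Appending $y$ adds one leaf and one variable, so $E(f\vee y)\le E(f)$. Setting $y=0$ gives the reverse inequality.
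\end{proof}

For a literal $\ell$, write $g[y\leftarrow y\ell]$ for the function obtained from $g$ by substituting $y\wedge\ell$ for $y$.

\begin{lemma}[Narrowing and erasing lemma]\label{lem:narrow}
Suppose that $y$ occurs exactly $r$ times in some formula of least excess for $g$. Then
\[
E\bigl(g[y\leftarrow y\ell]\bigr)\le E(g)+r .
\]
If $r\ge1$, then also $E(g|_{y=0})\le E(g)-(r-1)$.
\end{lemma}

\begin{proof}
Replacing each leaf $y$ by $y\wedge\ell$ adds $r$ leaves and removes no variable. Replacing each leaf $y$ by $0$ removes $r$ variable leaves and one variable.
\end{proof}

\subsection{Simple Bound Using a Single Term}

\begin{definition}
Let $e\ge0$ be an integer. An \emph{$e$-crossing on $m$ variables} is a pair $(f,t)$, where $f$ is a function and $t$ is a term in $x_1,\dots,x_m$, such that
\[
E(f)\le e<E(f\vee t).
\]
Its \emph{deficit} is $e-E(f)$.
\end{definition}

\begin{lemma}\label{lem:start}
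If $h$ is a function of $m$ variables and $0\le e<E(h)$, then there is an $e$-crossing on $m$ variables with deficit at most $m-1$.
\end{lemma}

\begin{proof}
Write $h=t_1\vee\dots\vee t_N$, where each term has at most $m$ literals. Put $f_0=0$ and $f_j=f_{j-1}\vee t_j$. Let $j$ be least with $E(f_j)>e$. Then $(f_{j-1},t_j)$ is an $e$-crossing. By the Extending lemma, $e+1\le E(f_j)\le E(f_{j-1})+m$.
\end{proof}

\subsection{Tighter Bound by Halving}

\begin{lemma}[Halving lemma]\label{lem:halve}
Let $(f,t)$ be an $e$-crossing on $m$ variables with deficit $\sigma$. There is a function $g$ such that $(g,t)$ is an $e$-crossing on $m+1$ variables with deficit at most $\sigma/2$.
\end{lemma}

\begin{proof}
Put $y=x_{m+1}$, write $t=\ell_1\cdots\ell_q$, and define
\[
g_i=f\vee y\ell_1\cdots\ell_i\qquad(0\le i\le q).
\]
By the Extending lemma, $E(g_0)=E(f)\le e$. Since $g_q|_{y=1}=f\vee t$, we have $E(g_q)>e$. Choose $i$ with
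\[
E(g_i)\le e<E(g_{i+1}),
\]
and put $g=g_i$ and $\sigma'=e-E(g)$. The restriction of $g\vee t$ to $y=0$ is $f\vee t$, so $E(g\vee t)>e$. Thus $(g,t)$ is an $e$-crossing with deficit $\sigma'$.

Let $r$ be the number of occurrences of $y$ in a formula of least excess for $g$. We have $g_{i+1}=g[y\leftarrow y\ell_{i+1}]$. The first part of Lemma~\ref{lem:narrow} gives $e+1\le E(g)+r$, that is,
\[
r\ge\sigma'+1 .
\]
We also have $g|_{y=0}=f$. The second part of the lemma now gives
\[
e-\sigma=E(f)\le E(g)-(r-1)\le e-2\sigma' .
\]
Hence $\sigma'\le\sigma/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Put $m=n-d$ and $e=s-n$. Let $h$ be a function of $m$ variables with $L(h)=L(m)$. By the assumption on $s$ and Observation~\ref{obs:excess},
\[
0\le e\le L(m)-m\le E(h).
\]
We first find a function $g$ of $x_1,\dots,x_n$, other than the constant $1$, such that
\begin{equation}\label{eq:window}
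e-\frac{m-1}{2^d}\le E(g)\le e .
\end{equation}
If $e=E(h)$, take $g=h$, which is not constant because $L(m)\ge1$. Otherwise, apply Lemma~\ref{lem:start} and then apply the Halving lemma $d$ times. This gives an $e$-crossing $(g,t)$ on $n$ variables that satisfies \eqref{eq:window}. Since $E(g)<E(g\vee t)$, the function $g$ is not the constant $1$.

Let $f$ be the disjunction of $g$ with all those variables among $x_1,\dots,x_n$ that are inessential for $g$. Each added variable is essential for $f$, because $g$ takes the value $0$ somewhere. The other variables remain essential, because setting the added ones to $0$ recovers $g$. Thus $f$ is nondegenerate.

Repeated use of the Extending lemma gives $E(f)=E(g)$. Hence $L(f)=E(g)+n$ by Observation~\ref{obs:excess}, and the theorem follows from \eqref{eq:window}. \qed

\begin{corollary}
For $n\ge2$, every integer in $[0,L(n-\lceil\log n\rceil)]$ is the formula size of a function of $n$ variables.
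\end{corollary}

\begin{proof}
For $s<n$, take $x_1\vee\dots\vee x_s$. For $s\ge n$, apply Theorem~\ref{thm:formula} with $d=\lceil\log n\rceil$, for which $(n-d-1)/2^d<1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:formula} also holds for deterministic branching programs, with non-sink nodes in place of variable leaves. To append a term, replace the rejecting sink by a chain of tests for its literals. To substitute $y\ell$ for $y$, insert a test for $\ell$ after each node that tests $y$. To fix $y$, bypass and delete these nodes. These operations give Observation~\ref{obs:excess} and Lemmas~\ref{lem:extend} and~\ref{lem:narrow}, and the rest of the proof is unchanged.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Over every complete basis, the gaps in the circuit size hierarchy have bounded length throughout the range. Over the full binary basis, this lowers the bound of Paterson and Wegener from linear in $n$ to one. For formulas over the standard complete bases, every size is attained up to a factor $O(n)$ below the maximum.

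We have not proved Conjecture~\ref{conj}. By Theorem~\ref{thm:lower}, a proof would have to use a property of $B_2$ that can fail when further weighted gates are added. Some natural bases do have gaps. Over $\{\wedge,\vee,\neg\}$ with free negations, the functions of two variables have circuit complexities $0$, $1$ and $3$.

For formulas whose size is a constant fraction of $L(n)$, our bound on the gaps is still linear in $n$. It would be interesting to know whether a constant bound holds there. The same question arises for monotone circuits near their maximum size, where elementary maps are not available.

\appendix
\section{Deferred proofs}

\subsection{Proof of Theorem~\ref{thm:alt}}\label{app:alt}

We use a commutator construction of the kind familiar from Barrington's theorem \cite{Barrington}. Let $\Gamma$ be the group generated by the elementary maps. Since these are involutions, every member of $\Gamma$ is a composition of them.

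The NOT and CNOT maps generate all affine bijections of $\mathbb F_2^n$. Any three distinct points of $\mathbb F_2^n$ are affinely independent, so $\Gamma$ is transitive on ordered triples of distinct points. The $3$-cycles generate the alternating group. It therefore suffices to find one $3$-cycle in $\Gamma$.

Consider the linear maps $\rho(u,v)=(v,u\oplus v)$ and $\beta(u,v)=(u,u\oplus v)$ of $\mathbb F_2^2$. The map $\rho$ is a $3$-cycle, and $\beta\rho\beta=\rho^{-1}$. For $0\le j\le n-2$, let $\omega_j$ apply $\rho$ to $(x_{n-1},x_n)$ when $x_1=\dots=x_j=1$, and act as the identity otherwise. The map $\omega_0$ is linear, so it lies in $\Gamma$.

For $1\le j\le n-2$, let $\beta_j$ be the elementary map that replaces $x_n$ by $x_n\oplus x_jx_{n-1}$. It applies $\beta$ to the last two coordinates exactly when $x_j=1$. We claim that
\[
\omega_j=\omega_{j-1}^{-1}\,\beta_j\,\omega_{j-1}\,\beta_j .
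\]
All four factors fix the first $n-2$ coordinates. If one of $x_1,\dots,x_j$ is $0$, then one of $\omega_{j-1}$ and $\beta_j$ acts trivially, and the product is the identity. Otherwise the product acts as $\rho^{-1}\beta\rho\beta=\rho^{-2}=\rho$. This proves the claim. By induction, $\Gamma$ contains $\omega_{n-2}$, which is a $3$-cycle. \qed

\subsection{Proof of Observation~\ref{obs:count}}\label{app:count}

A redundant function is determined by $H$, $u$, the constant difference, its values outside $H$, and one value from each pair $\{x,x+u\}\subseteq H$. The number of redundant functions is therefore at most
\[
2^{n+1}\cdot2^n\cdot2\cdot2^{3\cdot2^{n-2}}=o\bigl(2^{2^n}\bigr).
\]

Put $t=\lfloor2^n/n\rfloor\ge s+1$. For large $n$ we have $t\ge n+2$. Let $1\le j\le t$. A circuit over $B_2$ with $j$ numbered gates is described by the type and the two predecessors of each gate, together with the output gate. There are at most $j\,(16(j+n+2)^2)^j\le t\,(64t^2)^j$ descriptions.

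The gates of an optimal circuit compute distinct functions, so its $j!$ numberings give distinct descriptions. The number of functions of complexity $j$ is thus at most
\[
\frac{t\,(64t^2)^j}{j!}\le\frac{t\,(64t^2)^t}{t!}\le t\,(175\,t)^t .
\]
This bound also covers the $n+2$ functions of complexity $0$. As $t(t+1)\le4^t$, at most $(700\,t)^t\le2^{2^n}(700/n)^t$ functions have complexity at most $t$.

There are at most $2^{(n+1)^2}$ pairs $(\alpha,\lambda)$. Hence the number of functions of the second kind in $\mathcal C$ is at most
\[
2^{(n+1)^2}\,(700/n)^t\,2^{2^n}=o\bigl(2^{2^n}\bigr).
\]
So $|\mathcal C|<2^{2^n}$ for all sufficiently large $n$, uniformly in $s$. \qed

\end{document}
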